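# A short proof of the Mikosch–Račkauskas theorem on the maximum increment of a heavy-tailed random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikosch and Račkauskas proved that the maximum weighted increment of a random walk with regularly varying jumps in a Banach space has a Fréchet limit, with or without centering by the sample mean. We give an elementary proof of the full theorem. If the maximum is not attained at a single jump, then the maximizing interval contains several disjoint pieces with large sums. Independence and Markov's inequality show that this is unlikely. The proof also shows that the uncentered statistic equals the norm of the largest jump with probability $1-O(n^{-1+\varepsilon})$.

## 1. The theorem

Let $X,X_1,X_2,\dots$ be i.i.d. random elements of a separable Banach space. Put $S_0=0$ and $S_n=X_1+\dots+X_n$. Assume that
$$
G(x):=P(\|X\|>x)=x^{-\alpha}L(x),\qquad \alpha>0,\quad L\text{ slowly varying}. \tag{1}
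$$
If $\alpha>1$, assume also that
$$
\sup_{n\ge1}n^{-1/\beta}E\|S_n\|<\infty\quad\text{for}\quad
\begin{cases}\beta=2,&\text{if }\alpha>2,\\ \text{every }\beta\in(0,\alpha),&\text{if }1<\alpha\le2.\end{cases} \tag{2}
$$
Let
$$
a_n=\inf\{x\ge0:G(x)\le 1/n\},\qquad Z_n=\max_{1\le i\le n}\|X_i\|.
$$

As in [10], let $\mathcal F_\gamma$ be the class of positive non-decreasing functions $f$ on $(0,\infty)$ such that $f(1)=1$, $f(\ell)\ge\ell^\gamma$ for $\ell\ge1$, and
$$
\inf_{1\le\ell\le d_n}\frac{f(\ell(1-\ell/n))}{f(\ell)}\to1
$$
for every increasing positive sequence $(d_n)$ with $d_n^2/n\to0$. For $f\in\mathcal F_\gamma$ and $n\ge2$, define
$$
M_n=\max_{1\le\ell\le n}\ \max_{0\le k\le n-\ell}\frac{\|S_{k+\ell}-S_k\|}{f(\ell)},
\qquad
T_n=\max_{1\le\ell<n}\ \max_{0\le k\le n-\ell}\frac{\|S_{k+\ell}-S_k-\ell S_n/n\|}{f(\ell(1-\ell/n))}.
$$
These are the statistics $\widetilde M_n^{(\gamma)}$ and $\widetilde T_n^{(\gamma)}$ of [10].

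**Theorem.** *Assume (1), and assume (2) if $\alpha>1$. Let $\gamma>\max(0,\frac12-\frac1\alpha)$ and $f\in\mathcal F_\gamma$. Then*
$$
\lim_{n\to\infty}P(M_n\le a_nx)=\lim_{n\to\infty}P(T_n\le a_nx)=e^{-x^{-\alpha}},\qquad x>0. \tag{3}
$$
*More precisely:*

- *(a) $P(M_n\ne Z_n)=O(n^{-1+\varepsilon})$ for every $\varepsilon>0$;*
- *(b) $(T_n-Z_n)/a_n\to0$ in probability.*

Statement (3) is the main result of Mikosch and Račkauskas [10, Theorem 2.2]. They assume that $X$ is regularly varying as a random element, which implies (1). They also assume that $EX=0$ whenever the mean exists. We do not need that assumption separately.

### Previous work

The proof in [10] has three parts.

1. Increments of bounded length are treated by extending a point process limit theorem of Davis and Resnick [2] to Banach spaces.
2. Longer increments are treated by a dyadic maximal inequality, truncation, Karamata's theorem, Doob's inequality and a moment inequality for Banach-valued sums [7, Theorem 6.20]. Infinite means need a separate argument.
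3. The result is transferred to $T_n$ through several intermediate statistics, using stable limit theorems when $\alpha\le1$.

I know of no simpler proof of the full theorem in the literature. Mikosch and Moser [9] treat dependent jumps, again by point processes. Markevičiūtė, Račkauskas and Suquet [8] apply the theorem to autoregressive residuals, and prove related bounds by truncation and inequalities of Rosenthal and Hájek–Rényi type. Račkauskas and Suquet [11] treat the boundary case $\gamma=\frac12-\frac1\alpha$ for real variables.

Kabluchko and Wang [6, Section 1.4] prove an analogue of (a) for lighter tails. They consider real variables with $\log P(X>x)\sim-Dx^{a}$, $1\le a<2$, and the weight $\sqrt\ell$. They show that the one-sided statistic equals the largest jump with probability tending to one.

### What is new

The main contribution is the proof. One lemma, proved by the triangle inequality and a union bound, replaces parts 1 and 2 for all $\alpha>0$. Stating it on a circle reduces part 3 to a deterministic comparison. The proof uses no point processes, truncation or chaining, and no martingale or Rosenthal-type inequality. It also gives (a), which is not in [10], and needs regular variation only of $\|X\|$.

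Two earlier ideas are related. The principle that a large sum with no dominant term forces several independent large events goes back to Hoffmann-Jørgensen [5], who uses stopping times. Here, looking at a *maximizing* interval lets us use a fixed partition instead. The scaling of the weight $\ell^\theta$ under blocking, which we exploit, also underlies the dyadic recursion of Giraudo [4, Lemma 2.5].

The only outside facts we use are the following textbook consequences of (1); see [1, Sections 1.3 and 1.5] and [3, Theorem 3.3.7]:
$$
G(x)=x^{-\alpha+o(1)}\ \ (x\to\infty),\qquad a_n=n^{1/\alpha+o(1)},\qquad nG(a_nx)\to x^{-\alpha}\ \ (x>0). \tag{4}
$$
The first gives $E\|X\|^\beta<\infty$ for $0<\beta<\alpha$. The last gives
$$
P(Z_n\le a_nx)=(1-G(a_nx))^n\to e^{-x^{-\alpha}}. \tag{5}
$$
So (3) follows from (a) and (b).

## 2. A maximizing arc has several large pieces

Place the indices $1,\dots,n$ on a circle. An *arc* is a nonempty set of cyclically consecutive indices. There are at most $n^2$ arcs. For an arc $A$, write $|A|$ for its number of elements and $S(A)=\sum_{i\in A}X_i$. Then $S(A)$ has the law of $S_{|A|}$, and sums over disjoint arcs are independent.

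For $\theta>0$, put
$$
H_n=\max_{A\text{ an arc}}\frac{\|S(A)\|}{|A|^\theta}.
$$
Arcs of length one show that $H_n\ge Z_n$.

**Lemma.** *For every $\theta>0$ and integer $r\ge1$, there are constants $c,C>0$ such that, for all $n\ge1$ and $u>0$,*
$$
P\big(H_n>\max(Z_n,u)\big)\le Cn\,G(cu)^2+Cn^2\max_{1\le m\le n}P\big(\|S_m\|>cu\,m^\theta\big)^r .
$$

**Proof.** Choose an integer $K$ with $(2/K)^\theta\le 1/(2r)$, and put
$$
c=\frac{\min(2^\theta-1,\ 1/2)}{K},\qquad C=2^K.
$$
Cut each arc of length $\ell>K$, by a fixed deterministic rule, into $K$ disjoint arcs of length $\lfloor \ell/K\rfloor$ or $\lceil \ell/K\rceil$. Call these its *pieces*. Their lengths lie between $1$ and $2\ell/K$.

Suppose that $H_n>\max(Z_n,u)$. Let $A$ be an arc attaining the maximum and let $\ell=|A|$, so that $\|S(A)\|=H_n\ell^\theta$. Since $H_n>Z_n$, we have $\ell\ge2$.

*Case 1: $\ell\le K$.* Remove from $S(A)$ a term of largest norm. Fewer than $K$ terms remain, and their norms add up to at least
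$$
2^\theta H_n-Z_n>(2^\theta-1)H_n>Kcu.
$$
So one of them has norm greater than $cu$, and hence so does the removed term. At most $Kn$ pairs of distinct indices lie in a common arc of length at most $K$. By independence and a union bound, Case 1 has probability at most $Kn\,G(cu)^2$.

*Case 2: $\ell>K$.* By the definition of $H_n$, every piece $J$ of $A$ satisfies
$$
\|S(J)\|\le H_n(2\ell/K)^\theta\le\frac{\|S(A)\|}{2r}.
$$
Call a piece *large* if $\|S(J)\|>\|S(A)\|/(2K)$. If $N$ pieces are large, the triangle inequality gives
$$
\|S(A)\|\le N\,\frac{\|S(A)\|}{2r}+K\,\frac{\|S(A)\|}{2K},
$$
so $N\ge r$. Each large piece satisfies
$$
\|S(J)\|>\frac{H_n\ell^\theta}{2K}>cu\,|J|^\theta .
$$

Thus in Case 2 some arc has $r$ distinct pieces $J$ with $\|S(J)\|>cu|J|^\theta$. There are at most $n^22^K$ ways to choose an arc and $r$ of its pieces. For each fixed choice the $r$ sums are independent. So Case 2 has probability at most
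$$
2^Kn^2\max_{1\le m\le n}P\big(\|S_m\|>cu\,m^\theta\big)^r .
$$
Adding the two bounds proves the lemma. ∎

## 3. Proof of the theorem

Fix $\theta$ with
$$
\max\Big(0,\frac12-\frac1\alpha\Big)<\theta<\min(\gamma,1),
$$
and use this $\theta$ in the definition of $H_n$.

### Step 1. Markov's inequality for one sum

There are $\beta,q>0$ such that
$$
\frac1\beta<\theta+\frac1\alpha\qquad\text{and}\qquad E\|S_m\|^q=O(m^{q/\beta}).
$$
If $\alpha>1$, this is (2) with $q=1$: take $\beta=2$ when $\alpha>2$, and $\beta$ slightly below $\alpha$ otherwise. If $\alpha\le1$, take $q=\beta$ slightly below $\alpha$, and use $\|S_m\|^\beta\le\sum_{i\le m}\|X_i\|^\beta$.

Put $b=\max(0,1/\beta-\theta)$. Then $b<1/\alpha$, and $m^{1/\beta-\theta}\le n^b$ for $1\le m\le n$. Hence, for any fixed $s\in(b,1/\alpha)$ and $c>0$, Markov's inequality gives
$$
\max_{1\le m\le n}P\big(\|S_m\|>c\,n^s m^\theta\big)=O\big(n^{-q(s-b)}\big). \tag{6}
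$$

### Step 2. Proof of (a)

Fix $s\in(b,1/\alpha)$ and an integer $r$ with $rq(s-b)\ge3$. Apply the lemma with $u=n^s$. By (6) and (4),
$$
\begin{aligned}
P(H_n\ne Z_n)&\le P(Z_n\le n^s)+P\big(H_n>\max(Z_n,n^s)\big)\\
&\le e^{-nG(n^s)}+Cn\,G(cn^s)^2+O(n^{-1})\\
&=\exp\big(-n^{1-\alpha s+o(1)}\big)+n^{1-2\alpha s+o(1)}+O(n^{-1}).
\end{aligned}
$$
Here $\alpha s<1$, and $\alpha s$ may be taken as close to $1$ as we like. Therefore
$$
P(H_n\ne Z_n)=O(n^{-1+\varepsilon})\qquad\text{for every }\varepsilon>0. \tag{7}
$$
Since $f(1)=1$ and $f(\ell)\ge\ell^\theta$, we have $Z_n\le M_n\le H_n$. This proves (a).

### Step 3. Proof of (b)

Write $w_n(\ell)=f(\ell(1-\ell/n))$. By monotonicity, $w_n(\ell)\le f(\ell)$. Taking $d_n=n^{1/3}$ in the definition of $\mathcal F_\gamma$ then shows that $w_n(\ell)\to f(\ell)$ for each fixed $\ell$. In particular, $w_n(1)\le1$ and $w_n(1)\to1$.

We claim that, for all large $n$,
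$$
\frac{w_n(1)}{w_n(\ell)}\le\ell^{-\theta}\qquad\text{for all integers }1\le\ell\le n/2. \tag{8}
$$
This is trivial for $\ell=1$. For $\ell\ge2$ it suffices to show that $w_n(\ell)\ge\ell^\theta$. Since $\ell\le n/2$, we have $w_n(\ell)\ge f(\lfloor\ell/2\rfloor)\ge\lfloor\ell/2\rfloor^\gamma$. As $\gamma>\theta$, this is at least $\ell^\theta$ for all $\ell$ beyond some constant $\ell_0$. For each of the finitely many $\ell$ with $2\le\ell\le\ell_0$, we have $w_n(\ell)\to f(\ell)>\ell^\theta$. This proves (8).

Now let $A$ be an arc other than the whole circle. Its complement is also an arc. Passing to the complement changes the sign of $S(A)-|A|S_n/n$ and leaves $w_n(|A|)$ unchanged. At least one of the two arcs is an ordinary interval of $\{1,\dots,n\}$, and at least one has length at most $n/2$. Hence
$$
w_n(1)\,T_n=\max_{\substack{A\text{ an arc}\\ |A|\le n/2}}\ \frac{w_n(1)}{w_n(|A|)}\,\Big\|S(A)-\frac{|A|}{n}S_n\Big\| .
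$$
Without the centering term $|A|S_n/n$, this maximum would lie between $Z_n$ and $H_n$. The lower bound comes from arcs of length one, and the upper bound from (8). By (8) again and $\theta<1$, the centering changes each term of the maximum by at most
$$
|A|^{1-\theta}\,\frac{\|S_n\|}{n}\le n^{-\theta}\|S_n\|.
$$
So for large $n$, on the event $\{H_n=Z_n\}$,
$$
\big|w_n(1)\,T_n-Z_n\big|\le n^{-\theta}\|S_n\|.
$$

By (7), this event has probability tending to one. By (6) with $m=n$, the right side is at most $n^s$ with probability tending to one, and $n^s=o(a_n)$ by (4). Finally, $w_n(1)\to1$, and $Z_n/a_n$ is bounded in probability by (5). This proves (b), and with it the theorem. ∎
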